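\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gaussian polynomials divided by $q$-integers]{The Guo--Krattenthaler sign pattern for general quotients of Gaussian polynomials by $q$-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A10, 05A16, 05A17, 05A30, 11B65}
\keywords{Gaussian polynomial, positivity, unimodality, partition function, saddle point}

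\begin{abstract}
Guo and Krattenthaler conjectured that $\qbin{30n}{5n}/([10n-1]_q[15n-1]_q)$ has exactly two negative coefficients, and Mirzavaziri and Yaqubi proved this for $n\ge2\cdot10^{29}$. We determine the negative coefficients of every polynomial $\qbin Nk/([a]_q[b]_q)$ with $300\le k\le N/2$, and of all but finitely many with $7\le k\le N/2$. Together with their computations, this settles the conjecture and both strengthenings that they propose. We also treat any number $r$ of factors. If $2r+1\le k\le N/2$, then all coefficients of a polynomial $\qbin Nk/([a_1]_q\cdots[a_r]_q)$ are positive, apart from a number at each end that is bounded in terms of $r$ alone. The threshold $2r+1$ is best possible for every $r\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[a]_q=(1-q^a)/(1-q)$ and $(q;q)_k=(1-q)\cdots(1-q^k)$. For integers $1\le k\le\ell$ and $N=k+\ell$, the Gaussian polynomial
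\[
G(q)=\qbin Nk=\frac{(1-q^{\ell+1})\cdots(1-q^{N})}{(q;q)_k}
\]
is reciprocal and unimodal. By an argument of Andrews \cite{An} (see \cite[Lemma 5.1]{GK}), it follows that $G/[a]_q$ has non-negative coefficients whenever it is a polynomial. After a second division the coefficient of $q^1$ is $-1$. Say that a polynomial of degree $D$ has the \emph{Guo--Krattenthaler pattern} if its coefficients at $q^1$ and $q^{D-1}$ are $-1$ and no other coefficient is negative.

\begin{conjecture}[{\cite[Conjecture 7.4]{GK}}]\label{conj:GK}
For every $n\ge1$, the polynomial $\qbin{30n}{5n}/([10n-1]_q[15n-1]_q)$ has the Guo--Krattenthaler pattern.
\end{conjecture}

Mirzavaziri and Yaqubi \cite{MY} studied the larger family $\qbin{6m}{m}/([2m-1]_q[3m-1]_q)$ with $m\not\equiv2,3\pmod5$. They proved the pattern for $m\ge10^{30}$ and computed all cases with $m\le300$. They also asked for which quadruples $(N,k,a,b)$ the pattern occurs in $\qbin Nk/([a]_q[b]_q)$ \cite[Problem 7.2]{MY}.

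Our first theorem replaces $10^{30}$ by $300$ and allows arbitrary $N$, $a$ and $b$. For $2\le a<b$ and $h\ge1$, put $S_h=\{1\}$ if $a$ is odd, and
\[
S_h=\{t:\ 1\le t\le\min(h,b-1),\ t\equiv1\ (\mathrm{mod}\ a)\}\qquad\text{if $a$ is even.}
\]

\begin{theorem}\label{thm:two}
Let $2\le a<b$ and $k\le N/2$, and suppose that $P=\qbin Nk/([a]_q[b]_q)$ is a polynomial, of degree $D$.
\begin{enumerate}
\item If $k\ge300$, then the coefficients of $q^t$ and $q^{D-t}$ in $P$ are $-1$ for $t\in S_7$, and all others are non-negative. In particular, the Guo--Krattenthaler pattern fails if and only if $a\in\{2,4,6\}$ and $b>a+1$.
\item There is an absolute constant $N_0$ such that, for $N\ge N_0$, the same holds for all $k\ge7$. For $N\ge N_0$ and $k=5$, the first assertion of (1) holds with $S_{13}$ in place of $S_7$. For $N\ge N_0$ and $k=6$, the Guo--Krattenthaler pattern holds if and only if $a\le7$.
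\end{enumerate}
\end{theorem}

Part (1) comes from a stronger statement about a single factor.

\begin{theorem}\label{thm:one}
Let $300\le k\le N/2$ and $a\ge2$, and suppose that $U=\qbin Nk/[a]_q=\sum u_tq^t$ is a polynomial. Then $u_t>u_{t-1}$ for $10\le t\le\frac12\deg U$. If $a\notin\{2,4,6\}$, then also $u_t\ge u_{t-1}$ for $2\le t\le9$.
\end{theorem}

These two theorems meet the range computed in \cite{MY}. So they settle Conjecture~\ref{conj:GK} and \cite[Conjectures 4.4 and 4.5]{MY}; see Corollary~\ref{cor:GK}. Both rest on a result for any number of factors.

\begin{theorem}\label{thm:main}
Let $r\ge1$, $a_1,\dots,a_r\ge2$ and $k\le N/2$, and suppose that
\[
F(q)=\frac{1}{[a_1]_q\cdots[a_r]_q}\qbin Nk=\sum_{t=0}^Df_tq^t
\]
is a polynomial of degree $D$. Put $R=r\log_2(2r)$.
\begin{enumerate}
\item If $k\ge300R$, then $f_t>0$ and $f_t>f_{t-1}$ for $6000R^2<t\le D/2$.
\item There is a constant $T_r$, depending only on $r$, such that for $T_r\le t\le D/2$ we have $f_t>0$ if $k\ge2r+1$, and $f_t>f_{t-1}$ if $k\ge2r+5$.
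\end{enumerate}
\end{theorem}

For $r\ge2$ the threshold $2r+1$ is optimal, and so is the order $r^2\log^2r$ of the excluded range in (1); see Proposition~\ref{prop:sharp}.

Strict unimodality of $G$ itself is due to Pak and Panova \cite{PP}. For rational $q$-Catalan polynomials, Stucky \cite{St} proved that the coefficients of each parity are unimodal. Chen, Wang and Wang \cite{CWW} conjectured that $\qbin{2n}{n}/[n+1]_q$, without its first and last coefficient, is unimodal for large $n$; this is a special case of Theorem~\ref{thm:one}. Recent results on other quotients include those of Yang and Zhong \cite{YZ} and of Qin \cite{Qin}.

We take from \cite{MY} the plan of the proof for two factors: partitions near the ends, a saddle point in between, and a version of Andrews' argument that tolerates one defect. Exponential tilting was applied to $G$ earlier by Melczer, Panova and Pemantle \cite{MPP}, and products over unit roots were used to prove limit laws by Hwang and Zacharovas \cite{HZ}. Uniformity in the parameters and the small threshold come from Lemma~\ref{lem:cycle}. It bounds $G$ on a whole circle and lets us work with a single contour integral.

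We write $[q^t]f$ for a coefficient, $\Delta f_t=f_t-f_{t-1}$, and $\log$ for the natural logarithm. Sequences vanish at negative indices.

\section{Consequences of polynomiality}

From now on $F$ is as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:poly}
The numbers $k,a_1,\dots,a_r$ are pairwise coprime, and each $a_j$ divides one of $\ell+1,\dots,N$. The polynomial $F$ is reciprocal, its zeros are roots of unity of orders between $2$ and $N$, and $(k-2r)\ell\le D\le k\ell$. Moreover,
\begin{equation}\label{eq:unboxed}
F(q)\equiv\frac{(1-q)^r}{(q;q)_k\,(1-q^{a_1})\cdots(1-q^{a_r})}\pmod{q^{\ell+1}}.
\end{equation}
\end{lemma}

\begin{proof}
A primitive $d$-th root of unity is a zero of $G$ of multiplicity $\lfloor N/d\rfloor-\lfloor k/d\rfloor-\lfloor\ell/d\rfloor$. This is at most $1$. It is $0$ if $d\mid k$, or if $d$ divides none of $\ell+1,\dots,N$. The rest follows from the product formula and $D=k\ell-\sum(a_j-1)$.
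\end{proof}

\section{The negative coefficients and differences of partition functions}\label{sec:ends}

Define $d_k(t)$ by $\sum_td_k(t)q^t=(1-q)^2/(q;q)_k$. Let $d(t)=\Delta^2p(t)$, where $p$ is the partition function, so that $d(t)=d_k(t)$ for $t\le k$. For $t\ge3$, the number $d(t)$ counts the partitions of $t$ with no part $1$ whose two largest parts are equal. Adding a part $2$ shows that $d(t+2)\ge d(t)$. Since $d(10)=4$ and $d(11)=2$,
\begin{equation}\label{eq:d2}
d(t)\ge2\qquad(t\ge10).
\end{equation}

\subsection{The unboxed series}
For odd $h\ge3$, say that an integer sequence $(\delta_t)_{t\ge0}$ has \emph{type} $h$ if $\delta_1=-1$, $\delta_t=0$ for odd $t$ with $3\le t\le h$, and $\delta_t>0$ for all other $t$.

\begin{lemma}\label{lem:type}
The sequences $d_5,d_7,d_8$ have types $13,7,9$. The sequences $d_k$ with $k\ge9$, and $d$, have type $7$. Also $d_6(7)=-1$, and $d_6(t)>0$ for even $t\ge0$.
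\end{lemma}

\begin{proof}
For $k\ge7$ the sequence $d_k$ begins $1,-1,1,0,1,0,2,0$. By \cite[Lemma 3.2]{MY}, $d_k(t)\ge1$ for $k\ge9$ and $t\ge8$. This settles $k\ge9$ and $d$.

The generating function of $d_5$ is $(1-q)(1+q^3)(1+q^5)$ divided by $(1-q^2)(1-q^4)(1-q^6)(1-q^{10})$. Separating even and odd powers, with $x=q^2$, we write it as
\[
\frac{(1-x^3)+x}{(1-x^2)(1-x^3)(1-x^5)}-q+\frac{qx^5}{1-x^5}\Bigl(\frac1{(1-x^2)(1-x^3)}-1\Bigr).
\]
So $d_5$ has type $13$. Now use $d_k(t)=d_{k-1}(t)+d_k(t-k)$. The sequence $d_6$ begins
\[
1,-1,1,0,1,0,2,-1,3,0,3,0,5,-1,6.
\]
It is positive at even $t$ and non-negative for $t\ge14$. Hence $d_7(8),\dots,d_7(14)$ are $2,1,3,1,5,1,6$, and $d_7(t)>0$ for all $t\ge8$. One more step gives the claim for $d_8$.
\end{proof}

The next lemma refines \cite[Theorem 3.3 and Lemma 4.1]{MY}.

\begin{lemma}\label{lem:divide}
Let $2\le a<b$ be coprime. Put $(c,c')=(a,b)$ if $a$ is odd, and $(c,c')=(b,a)$ otherwise. Let $e_0,\dots,e_T$ be integers such that
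\begin{enumerate}
\item[(i)] $e_1=-1$, and $e_t\ge0$ for $t\ne1$;
\item[(ii)] for $t\not\equiv1\pmod c$, we have $e_t=0$ if and only if $t$ is odd and $3\le t\le\min(h,c-1)$.
\end{enumerate}
Then, for $t\le T$, the sum $\sum_{j\ge0}e_{t-jc'}$ is $-1$ if $t\in S_h$ and is non-negative otherwise. Conditions (i) and (ii) hold for $e_t=\sum_{j\ge0}\delta_{t-jc}$ whenever $\delta$ has type $h$.
\end{lemma}

\begin{proof}
The sum involves $e_1$ only if $t\equiv1\pmod{c'}$. Let $j_0\ge1$ be least with $1+j_0c'>\min(h,c-1)$. Then $j_0<c$, so $e_{1+j_0c'}\ge1$ by (ii). If $j_0>1$, then $c'=a$ is even, and $e_{1+jc'}=0$ for $1\le j<j_0$. Since $S_h=\{1+jc':0\le j<j_0\}$, the first claim follows.

For the second, note that $c$ is odd. If $t>1$ and $\sum_j\delta_{t-jc}$ involves $\delta_1$, it also involves $\delta_{c+1}\ge1$. If $t\ge c$ and it does not involve $\delta_1$, it is positive, because one of $t$ and $t-c$ is even. For $t<c$ it equals $\delta_t$.
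\end{proof}

\subsection{The first $6000$ coefficients}

\begin{lemma}\label{lem:rad}
For $301\le t\le6000$ we have $d(t)-2\Delta p(t-301)>10^{11}$.
\end{lemma}

\begin{proof}
Put $\kappa=\pi^2/3$, $C=\pi^2/(6\sqrt3)$ and $\mu=\mu(t)=\sqrt{2\kappa(t-1/24)}$. Rademacher's series \cite[Theorem 5.1]{AnB} reads
\[
p(t)=C\sum_{j\ge1}\frac{A_j(t)}{j^{5/2}}\,I\Bigl(\frac\mu j\Bigr),\qquad I(x)=\frac2{x^2}\Bigl(\cosh x-\frac{\sinh x}x\Bigr),\qquad|A_j(t)|\le j.
\]
The function $I$ is positive and increasing, $I(x)\le e^x/x^2$ for $x\ge2$, and $\sum_{j\ge2}j^{-3/2}<1.62$. So for $t\ge99$,
\[
|p(t)/C-\Pi(t)|\le7e^{\mu/2}\mu^{-2},\qquad\text{where }\Pi(t)=e^\mu(\mu^{-2}-\mu^{-3}).
\]
From $\mu'=\kappa/\mu$ we get $\Pi'\le\kappa e^\mu\mu^{-3}$ and $\Pi''\ge\kappa^2e^\mu(\mu-6)\mu^{-5}$. Both bounds are increasing in this range.

Now let $\mu=\mu(t-2)$, so that $44<\mu<199$. The mean value theorem gives
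\[
d(t)\ge0.999\,C\kappa^2e^\mu(\mu-6)\mu^{-5}>10^{13}.
\]
If $t\le401$ we are done, as $p(100)<2\cdot10^8$. Otherwise $\nu=\mu(t-301)>25$, and $\Delta p(t-301)\le1.001\,C\kappa e^\nu\nu^{-3}$. Since $\mu^2-\nu^2=598\kappa$,
\[
\log\frac{e^\mu\mu^{-3}}{e^\nu\nu^{-3}}=\int_\nu^\mu\frac{x-3}{x^2}\,x\,dx\ge\frac{196}{199^2}\cdot299\kappa>4.86.
\]
Hence $d(t)/\Delta p(t-301)\ge0.998\,\kappa\cdot\frac{193}{199^2}\,e^{4.86}>2.05$, which suffices.
\end{proof}

\begin{proposition}\label{prop:small}
Let $k\ge300$. Then $[q^t](1-q)^2G$ equals $d(t)$ for $t\le300$, and is at least $2$ for $10\le t\le6000$.
\end{proposition}

\begin{proof}
Let $J$ be a multiset of integers $\ge301$ with multiplicities at most $2$. Define $d_J$ by
\[
\sum_td_J(t)q^t=\prod_{j\in J}(1-q^j)\sum_td(t)q^t.
\]
The series $(1-q)^2G$ has this form, with $J$ the multiset union of $\{j>k\}$ and $\{\ell+1,\dots,N\}$. Clearly $d_J(t)=d(t)$ for $t\le300$. By \eqref{eq:d2}, it remains to show that $d_J(t)\ge2$ for $301\le t\le6000$. We do so for all $J$ at once, by induction on $t$.

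Multiplying in the factors one at a time gives $d_J(s)=d(s)-\sum_{j\in J}d_{J_j}(s-j)$, where $J_j$ consists of the elements used before $j$. By induction, every $d_{J'}(s)$ with $s<t$ is non-negative, except that $d_{J'}(1)=-1$. The identity therefore gives $d_{J'}(s)\le d(s)+2$ for $s<t$ and all $J'$. Using it once more,
\[
d_J(t)\ge d(t)-2\sum_{s=0}^{t-301}(d(s)+2)=d(t)-2\Delta p(t-301)-4(t-300)\ge2.\qedhere
\]
\end{proof}

\section{An explicit range: positivity and monotonicity for $k\ge300R$}\label{sec:saddle}

This section proves Theorem~\ref{thm:main}(1), so we assume $k\ge300R$. For $0<\theta\le1/(60R)$ put
\[
\vartheta=\max(\theta,4/N),\qquad n=\min(k,5/\vartheta).
\]
Then $\vartheta\le1/60$, $\ell\vartheta\ge2$ and $n\ge300R\ge300r$. We use the functions
\[
w_\nu(x)=x^\nu\sum_{j\ge1}j^{\nu-1}e^{-jx}\quad(\nu=2,3,4),\qquad w(x)=w_2(x)=\frac{(x/2)^2}{\sinh^2(x/2)}.
\]

\begin{lemma}\label{lem:w}
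\begin{enumerate}
\item[(i)] The functions $w$, $w_3$ and $v(x)=(1-w(x))/x^2$ decrease on $(0,\infty)$, starting from $1$, $2$ and $1/12$. Also $w_4\le8$.
\item[(ii)] For $\nu=2,3,4$, the sum $\sum_{m\ge1}w_\nu(m\theta)$ is at most $5/\theta$, $10/\theta$, $40/\theta$, respectively.
\item[(iii)] If $0<\kappa\le\min(x,5)$ and $\kappa+x\ge4$, then $\int_0^\kappa(w(u)-w(u+x))\,du\ge0.39\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The series $1/w=1+x^2/12+x^4/360+\cdots$ has positive coefficients. So $w$ decreases and $x^2w\le\min(12(1-w),5.3)$. Hence $w_4=x^2w+6w^2\le8$, as one sees separately for $w\ge\frac12$ and $w\le\frac12$. Next, $x\sinh x\cdot w_3'/w_3=3\sinh x-x\cosh x-2x$ has non-positive Taylor coefficients. Finally, $v'=(w_3-2)/x^3$.

(ii) We have $\int_0^\infty w_\nu=\nu!\,\pi^2/6$, which settles $\nu=2,3$. The function $w^2$ decreases, and $x^2w$ is log-concave and at most $5.3$. So the third sum is at most $4\pi^2/\theta+5.3\le40/\theta$.

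(iii) Let
\[
W(X)=\int_0^Xw=\frac{\pi^2}3-\sum_{j\ge1}e^{-jX}\Bigl(X^2+\frac{2X}j+\frac2{j^2}\Bigr),\qquad\Gamma(X)=2W(X)-W(2X).
\]
To within $10^{-4}$, the values of $W$ at $2,3,4,6$ are $1.8017$, $2.4111$, $2.8067$, $3.1657$. Thus $\Gamma(2)>0.796$, $\Gamma(3)>1.65$ and $\Gamma(4)>2.3$. The function $\Gamma$ increases, and $\Gamma'\ge2(w(3)-w(4))>0.38$ on $[2,3]$. So for $2\le\kappa\le5$ the integral is at least $\Gamma(\kappa)\ge0.39\kappa$.

For $\kappa\le2$, the mean of $w$ on $[0,\kappa]$ is at least its mean on $[0,2]$, and its mean on $[x,x+\kappa]$ is at most its mean on $[2,4]$. The integral is then at least $\kappa\Gamma(2)/2$.
\end{proof}

\subsection{A bound on the whole circle}
Let $\rho=e^{-\theta}$ and $z=e^{-\theta-i\varphi}$, where $0<\varphi\le\pi$.

\begin{lemma}\label{lem:cycle}
Put $Y=[\ell+1]_\rho$ and $\eta=|[\ell+1]_z|/Y$. Then
\[
\frac{|G(z)|}{G(\rho)}\le\Bigl(\frac{n+\eta^2Y}{n+Y}\Bigr)^{n/2}.
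\]
\end{lemma}

\begin{proof}
The polynomial $G(q)$ is the complete symmetric function of degree $k$ in $1,q,\dots,q^\ell$. So it is a polynomial with non-negative coefficients in the power sums $[\ell+1]_{q^j}$. For $0<x\le1$ put $p_1=xY$ and $p_j=[\ell+1]_{\rho^j}$ for $j\ge2$. Define $h_m(x)$ by
\[
\sum_{m\ge0}h_m(x)u^m=\exp\sum_{j\ge1}p_ju^j/j.
\]
Then $G(\rho)=h_k(1)$, $|G(z)|\le h_k(\eta)$ and $h_k'=Yh_{k-1}$. Since $p_{j+1}\le p_j/x$ for all $j$, Newton's identities give
\[
kh_k=\sum_{j=1}^kp_jh_{k-j}\le xYh_{k-1}+\frac1x\sum_{j=1}^{k-1}p_jh_{k-1-j}=\Bigl(xY+\frac{k-1}x\Bigr)h_{k-1}.
\]
Therefore $h_k'/h_k\ge kYx/(k+Yx^2)\ge nYx/(n+Yx^2)$. Integrate from $\eta$ to $1$.
\end{proof}

\begin{lemma}\label{lem:modulus}
Put $g(y)=\bigl(13y^{-2}+\min(5.1,\,1.2n\vartheta)\bigr)^{-1}$. Then
\[
\frac{|F(z)|}{F(\rho)}\le\Bigl(1+\frac{\varphi^2}{\theta^2}\Bigr)^{r/2}\bigl(1+g(\varphi/\vartheta)\bigr)^{-n/2}.
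\]
\end{lemma}

\begin{proof}
For $m\ge1$ we have
\begin{equation}\label{eq:factor}
1\le\frac{|1-z^m|^2}{(1-\rho^m)^2}=1+\frac{\sin^2(m\varphi/2)}{\sinh^2(m\theta/2)}\le1+\frac{\varphi^2}{\theta^2}.
\end{equation}
This accounts for the factors $1/[a_j]_q$, and it remains to treat $G$.

Put $L=\ell+1$, $c=(L^2-1)/3$, $u=\varphi/2$ and $X=\sin^2u$. We claim that $L^2/\sin^2(Lu)\ge1/X+c$. For $Lu<\pi$ this holds because $1/\sin^2u-1/u^2-1/3$ is positive and increasing on $(0,\pi)$. For $Lu\ge\pi$ it holds because $1/X\le L^2/4$.

Let $\alpha_1=4w(\theta)/\theta^2$, $\alpha_2=4w(L\theta)/\theta^2$ and $\Lambda=4L^2v(L\vartheta)-\frac13$. By Lemma~\ref{lem:w}(i), $\Lambda\le\min(c,\alpha_1-\alpha_2)$. With $x=\ell\vartheta\ge2$, we also have $\Lambda\ge4\vartheta^{-2}(1-w(x)-\vartheta^2/12)>0$. So \eqref{eq:factor} and the claim give
\[
\eta^2\le\frac{1+(c+\alpha_2)X}{(1+cX)(1+\alpha_1X)}\le\frac1{1+\Lambda X},\qquad\frac{n+Y}{n+\eta^2Y}\ge1+\Bigl(\frac{1+n/Y}{\Lambda X}+\frac nY\Bigr)^{-1}.
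\]
Now $Y\ge(1-e^{-x})/\vartheta$ and $n\vartheta\le\min(x,5)$. Hence $n/Y\le\min(5.04,\,1.16n\vartheta)$. On the ranges $2\le x\le2.2$, $2.2\le x\le3$ and $x\ge3$, the quotient $(1+n/Y)/(1-w(x)-\vartheta^2/12)$ is at most $3.48/0.275$, $4.16/0.321$ and $6.04/0.5$, respectively. All three are below $13$. As $1/X\le1+4/\varphi^2$, we conclude that
\[
\frac{1+n/Y}{\Lambda X}+\frac nY\le\frac{13\vartheta^2}{\varphi^2}+\frac{13\vartheta^2}4+\frac nY\le\frac1{g(\varphi/\vartheta)}.
\]
Apply Lemma~\ref{lem:cycle}.
\end{proof}

\subsection{Minor and major arcs}

\begin{lemma}[minor arcs]\label{lem:minor}
We have
\[
\mathcal T_1:=\sqrt n\int_{2/3}^{\pi/\vartheta}(1+y^2)^{(r+1)/2}(1+g(y))^{-n/2}\,dy\le0.21.
\]
If $n\vartheta\le2$, then also
\[
\mathcal T_2:=(1.34n)^{(r+3)/2}\int_{\pi/2}^{\pi/\vartheta}y^{r+2}(1+g(y))^{-n/2}\,dy\le0.02.
\]
\end{lemma}

\begin{proof}
Write $n=300r\xi$. Then $\xi\ge1+\log_2r$, so $n\le300e^{2(\xi-1)}$. Consequently,
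\begin{equation}\label{eq:scale}
n^je^{-c\xi}\le300^je^{-c}\qquad\text{whenever }c\ge2j\ge0.
\end{equation}
For each interval $[y_1,y_2]$ in the table below, $c$ is a lower bound for $150\log(1+g(y_1))$. As $g$ increases, the interval contributes at most $B^r$ to $\mathcal T_1$, or $B^r/4$ to $\mathcal T_2$, where
\[
B=\sqrt n\,(y_2-y_1)(1+y_2^2)e^{-c\xi}\qquad\text{or}\qquad B=(1.34n)^2y_2^4e^{-c\xi},
\]
respectively. The last row follows from \eqref{eq:scale} and $(2n-10)(1+4n^2)\le8n^3$.
\[
\begin{array}{c|cccc|ccc}
&\multicolumn{4}{c|}{\mathcal T_1}&\multicolumn{3}{c}{\mathcal T_2}\\
{[y_1,y_2]}&[\frac23,1]&[1,2]&[2,10]&[10,2n]&[\frac\pi2,2]&[2,10]&[10,2n]\\[2pt]\hline
c&4.3&8&16.9&26.2&18.3&24.4&49.9\\
B\le&0.16&0.03&0.001&0.016&0.03&0.042&10^{-5}
\end{array}
\]
For $2n\le y\le\pi/\vartheta$ we have $g(y)\ge y/(4n)$. This range contributes to either expression at most
\[
(1.34n)^{(r+3)/2}\int_{2n}^\infty y^{r+2}\Bigl(1+\frac y{4n}\Bigr)^{-n/2}dy\le\bigl((1.34n)^2(6n)^4e^{-60\xi}\bigr)^r<10^{-7}.
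\]
Adding the contributions gives both bounds.
\end{proof}

Let $H(s)=e^{Ds/2}F(e^{-s})/F(1)$. This is an even entire function of order $1$. Let $\gamma$ run over the positive reals with $F(e^{i\gamma})=0$. By Lemma~\ref{lem:poly}, every $\gamma$ is at least $\gamma_0=2\pi/N$. Hadamard's theorem and a comparison of second derivatives at $0$ give
\begin{equation}\label{eq:had}
H(s)=\prod_\gamma\Bigl(1+\frac{s^2}{\gamma^2}\Bigr),\qquad\sigma^2:=\sum_\gamma\frac2{\gamma^2}=\frac1{12}\Bigl(k\ell(N+1)-\sum_j(a_j^2-1)\Bigr).
\end{equation}
Since $a_j\le N$ and $r\le k/300$,
\begin{equation}\label{eq:sigma}
\sigma^2\le kN^2/12,\qquad1.633k\le\sigma^2\gamma_0^2\le3.3k.
\end{equation}
On $\Re s>0$ put $K=\log H$, and let
\[
\psi(\varphi)=K(\theta+i\varphi)-K(\theta)-i\varphi K'(\theta).
\]
Thus $|e^\psi|=|F(z)|/F(\rho)$. Let $\omega(\varphi)$ denote either the constant $1$ or the function
\begin{equation}\label{eq:omega}
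\frac{\sinh((\theta+i\varphi)/2)}{\sinh(\theta/2)}=\cos\frac\varphi2+i\coth\frac\theta2\sin\frac\varphi2.
\end{equation}
In both cases $|\omega|^2\le1+\varphi^2/\theta^2$.

\begin{lemma}[major arc]\label{lem:major}
Let $\varphi=\lambda y$ with $0<\lambda\le1/60$. Suppose that, for $0\le y\le\frac13$,
\[
-c_1My^2\le\Re\psi\le-c_2My^2,\qquad|\Im\psi|\le c_3My^3,\qquad\frac\varphi\theta|\Im\psi|\le c_4My^4.
\]
Put $\mathcal M=\sqrt M\int_0^{1/3}\Re(e^\psi\omega)\,dy$.
\begin{enumerate}
\item[(i)] If $(c_1,\dots,c_4)=(0.54,0.154,0.335,0.335)$ and $M\ge300$, then $\mathcal M\ge0.9$.
\item[(ii)] If $(c_1,\dots,c_4)=(\frac98,0.38,1,\frac94)$ and $M\ge174$, then $\mathcal M\ge0.58$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\cos u\cos u'\ge1-\frac12(u^2+u'^2)$ we get
\[
\Re(e^\psi\omega)\ge e^{\Re\psi}\Bigl(0.999-\tfrac12(\Im\psi)^2-1.001\frac\varphi\theta|\Im\psi|\Bigr).
\]
Integrating the negative terms over $[0,\infty)$ gives
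\[
\mathcal M\ge0.999\int_0^{\sqrt M/3}e^{-c_1u^2}du-\frac{\sqrt\pi}M\Bigl(\frac{15c_3^2}{32c_2^{7/2}}+\frac{3.003\,c_4}{8c_2^{5/2}}\Bigr).
\]
This is at least $1.2-90/M$ in case (i), and at least $0.83-42/M$ in case (ii).
\end{proof}

\begin{proposition}\label{prop:integral}
If $1/\sigma\le\theta\le1/(60R)$, then $\int_0^\pi\Re(e^\psi\omega)\,d\varphi>0$.
\end{proposition}

\begin{proof}
\emph{Regime (I): $\theta\ge4/N$.} Here $\vartheta=\theta$, and we put $y=\varphi/\theta$. Consider the multisets $\mathcal D=\{1,\dots,k,a_1,\dots,a_r\}$ and $\mathcal N=\{\ell+1,\dots,N,1,\dots,1\}$, both of size $k+r$. Then
\[
\psi=\sum_{m\in\mathcal D}\chi_m-\sum_{m\in\mathcal N}\chi_m,\qquad\chi_m=\sum_{j\ge1}\frac{e^{-jm\theta}}j\bigl(e^{-ijm\varphi}-1+ijm\varphi\bigr).
\]
The Taylor inequalities for sine and cosine give
\[
0\le\Im\chi_m\le\tfrac16w_3(m\theta)y^3,\qquad0\le\Re\chi_m+\tfrac12w(m\theta)y^2\le\tfrac1{24}w_4(m\theta)y^4.
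\]
Put $A=\sum_{\mathcal D}w(m\theta)-\sum_{\mathcal N}w(m\theta)$. By Lemma~\ref{lem:w}, the sums of $w_3(m\theta)$ and $w_4(m\theta)$ over either multiset are at most $2(n+r)$ and $8(n+r)$. The distance between two non-negative numbers is at most the larger of them. Hence
\[
|\Im\psi|\le0.335ny^3,\qquad|\Re\psi+\tfrac12Ay^2|\le0.335ny^4.
\]
We have $A\le\sum_{m\le k}w(m\theta)\le n$. Comparing sums with integrals and applying Lemma~\ref{lem:w}(iii) with $\kappa=n\theta$, we also have
\[
A\ge\frac1\theta\int_0^{n\theta}\bigl(w(u)-w(u+\ell\theta)\bigr)\,du-1-r\ge0.383n.
\]
So Lemma~\ref{lem:major}(i) applies with $M=n$.

For $\frac13\le y\le\frac23$ we have $\Re\psi\le-n(0.1915y^2-0.335y^4)\le-0.017n$ and $|\omega|\le1.21$. For $y\ge\frac23$ we use Lemmas~\ref{lem:modulus} and~\ref{lem:minor}. Altogether,
\[
\sqrt n\int_0^{\pi/\theta}\Re(e^\psi\omega)\,dy\ge0.9-0.41\sqrt n\,e^{-0.017n}-\mathcal T_1\ge0.9-0.05-0.21>0.
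\]

\emph{Regime (II): $\theta<4/N$.} Here $\vartheta=4/N$, $n=k$ and $n\vartheta\le2$. For $y=\varphi/\vartheta\ge\pi/2$, \eqref{eq:sigma} gives $1+\sigma^2\varphi^2\le1.34ky^2$. Since $\theta\ge1/\sigma$, Lemmas~\ref{lem:modulus} and~\ref{lem:minor} yield
\begin{equation}\label{eq:far}
\sigma\int_{\gamma_0}^\pi|e^\psi|(1+\sigma^2\varphi^2)\,d\varphi\le\mathcal T_2\le0.02.
\end{equation}
Put $\alpha=\theta/\gamma_0\le2/\pi$, $\beta=\varphi/\gamma_0$ and $Z=\sum_\gamma\gamma_0^2/(\gamma^2+\theta^2)$. Then
\begin{equation}\label{eq:Z}
174\le0.58k\le\sigma^2\gamma_0^2/2.811\le Z\le\sigma^2\gamma_0^2/2.
\end{equation}
For $s=\theta+i\varphi$,
\[
\frac{|\gamma^2+s^2|^2}{(\gamma^2+\theta^2)^2}=1-\frac{\varphi^2(2\gamma^2-2\theta^2-\varphi^2)}{(\gamma^2+\theta^2)^2}\ge\Bigl(1-\frac{\varphi^2}{\gamma^2+\theta^2}\Bigr)^2.
\]
By \eqref{eq:had}, it follows that $\Re\psi\ge-\frac98Z\beta^2$ for $\beta\le\frac13$, and that
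\begin{equation}\label{eq:re}
\Re\psi\le-Z\beta^2\,\frac{1-\alpha^2-\beta^2/2}{1+\alpha^2}\le-Z\beta^2(0.423-0.356\beta^2)\qquad(\beta\le1).
\end{equation}
The estimates \eqref{eq:Z} and \eqref{eq:re} do not use $\theta\ge1/\sigma$.

For $\beta\le\frac13$, the contribution of $\gamma$ to $\Im\psi$ is
\[
\arctan\frac{2\theta\varphi}{\gamma^2+\theta^2-\varphi^2}-\frac{2\theta\varphi}{\gamma^2+\theta^2}.
\]
As $u-u^3/3\le\arctan u\le u$ for $u\ge0$, it lies between
\[
-\frac{8\theta^3\varphi^3}{3(\gamma^2+\theta^2)^3}\qquad\text{and}\qquad\frac{2\theta\varphi^3}{(\gamma^2+\theta^2)(\gamma^2+\theta^2-\varphi^2)}.
\]
The second bound is the larger in absolute value. Hence
\[
|\Im\psi|\le\frac{2\alpha}{8/9+\alpha^2}Z\beta^3\le\min(1,\tfrac94\alpha)Z\beta^3.
\]
So Lemma~\ref{lem:major}(ii) applies with $\lambda=\gamma_0$ and $M=Z$.

For $\frac13\le\beta\le1$ we have $\Re\psi\le-0.042Z$ by \eqref{eq:re}, and $|\omega|\le(1+\sigma^2\gamma_0^2)^{1/2}\le1.7\sqrt Z$. With \eqref{eq:far} and $\sqrt Z\le\sigma\gamma_0$, this gives
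\[
\sqrt Z\int_0^{\pi/\gamma_0}\Re(e^\psi\omega)\,d\beta\ge0.58-1.14Ze^{-0.042Z}-0.02\ge0.58-0.14-0.02>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Let $6000R^2<t\le D/2$. By Cauchy's formula,
\begin{align}
f_t&=\frac{F(1)}{2\pi i}\int H(s)e^{-\tau s}\,ds,&\tau&=\tfrac D2-t,\label{eq:c0}\\
\Delta f_t&=\frac{F(1)}{\pi i}\int H(s)\sinh(s/2)e^{-\tau s}\,ds,&\tau&=\tfrac{D+1}2-t.\label{eq:c1}
\end{align}
The integrands are entire and $2\pi i$-periodic. So we may use any path from $c-i\pi$ to $c+i\pi$, for any real $c$.

\emph{Away from the centre.} Suppose that $\tau\ge\sigma$ in \eqref{eq:c0} or \eqref{eq:c1}. Since $K'(0)=0$ and $K'(\infty)=D/2>\tau$, there is $\theta>0$ with $K'(\theta)=\tau$. By \eqref{eq:had}, $K'(\theta)\le\sigma^2\theta$, so $\theta\ge1/\sigma$. As $x/(e^x-1)$ decreases, the product formula for $F$ gives
\[
t-\tfrac12\le\tfrac D2-K'(\theta)\le\sum_{m\ge1}\frac m{e^{m\theta}-1}\le\frac{\pi^2}{6\theta^2},
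\]
so $\theta\le1/(60R)$. On the line $\Re s=\theta$, the right side of \eqref{eq:c0} or \eqref{eq:c1} is a positive multiple of $\int_0^\pi\Re(e^\psi\omega)\,d\varphi$. Here $\omega=1$ in the first case, and $\omega$ is given by \eqref{eq:omega} in the second. Proposition~\ref{prop:integral} shows that $f_t>0$, respectively $\Delta f_t>0$.

\emph{Near the centre.} Suppose that $0<\tau<\sigma$ in \eqref{eq:c1}. Averaging \eqref{eq:c1} with its image under $s\mapsto-s$, and using complex conjugation, we get
\[
\Delta f_t=\frac{2F(1)}\pi\Re\Bigl(i\int H(s)\sinh(s/2)\sinh(\tau s)\,ds\Bigr)
\]
along the polygonal path $0\to i\gamma_0\to\sigma^{-1}+i\gamma_0\to\sigma^{-1}+i\pi$.

On the first segment put $s=i\varphi$ and $u=\sigma\varphi$. By \eqref{eq:had}, $0\le H(i\varphi)\le e^{-u^2/2}$. Moreover $H(i\varphi)\ge e^{-9u^2/16}$ for $u\le7$, because $7<\sigma\gamma_0/3$. Also $\sin(\varphi/2)\sin(\tau\varphi)\ge\frac12\tau\varphi^2(0.999-u^2/6)$. So this segment contributes at least
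\[
\frac\tau{2\sigma^3}\Bigl(0.999\int_0^7u^2e^{-9u^2/16}du-\frac16\int_0^\infty u^4e^{-u^2/2}du\Bigr)>0.42\,\frac\tau{2\sigma^3}.
\]
On the other two segments $\Re s\le1/\sigma<4/N$ and $H(\Re s)\le e^{1/2}$. Since $|\sinh\zeta|\le|\zeta|\cosh\Re\zeta$, the integrand has modulus at most $2.6\,|e^\psi|(1+\sigma^2\varphi^2)\,\tau/(2\sigma^2)$. By \eqref{eq:far}, \eqref{eq:Z} and \eqref{eq:re} with $\beta=1$, their total contribution has modulus at most
\[
2.6\bigl((1+3.3k)e^{-0.038k}+0.02\bigr)\frac\tau{2\sigma^3}<0.1\,\frac\tau{2\sigma^3}.
\]
Thus $\Delta f_t>0$ throughout $6000R^2<t\le D/2$.

Finally, $D\ge0.99k\ell$ and $\sigma\le k\ell/30$. So $t'=\lfloor D/2-\sigma\rfloor$ satisfies $t'\ge k\ell/3>6000R^2$, and we have shown that $f_{t'}>0$. Monotonicity gives $f_t>0$ for $t'<t\le D/2$.\qed

\section{Bounded $k$: the threshold $2r+1$}\label{sec:fixed}

By Theorem~\ref{thm:main}(1), it suffices to prove Theorem~\ref{thm:main}(2) for each fixed $k$. So fix $r$ and $k\ge2r+1$, and consider a sequence of pairs $(F,t)$ with $t\le D$ and $t\to\infty$. Since $\ell/t\ge1/k$, we may pass to a subsequence on which
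\[
N/t\to L\in(0,\infty],\qquad a_j/t\to\alpha_j\in[0,\infty]\quad(1\le j\le r).
\]
Put $e_\alpha(\zeta)=(1-e^{-\alpha\zeta})/(1-e^{-\alpha})$, with $e_0(\zeta)=\zeta$ and $e_\infty(\zeta)=1$. Let
\[
\Phi(\zeta)=\zeta^{r-k}e_L(\zeta)^k\prod_{j=1}^re_{\alpha_j}(\zeta)^{-1}\qquad(\Re\zeta>0).
\]

\begin{lemma}[the limit shape]\label{lem:shape}
The function $\Phi$ is the Laplace transform of a continuous function $B$. If $L=\infty$, then $B>0$ on $(0,\infty)$, and $B'>0$ there when $k\ge2r+5$. If $L<\infty$, put $2c=kL-\sum\alpha_j=\lim D/t$. Then $B>0$ on $(0,2c)$. If moreover $k\ge2r+5$, then $B'>0$ on $(0,c)$ and $B''(c)<0$.
\end{lemma}

\begin{proof}
We ignore positive constant factors. Each $1/e_\alpha$ is the transform of a positive measure whose support contains $0$. If $L=\infty$, then $B$ is the convolution of these measures with the function $x^{k-r-1}$ on $(0,\infty)$, and the claims follow.

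Let $L<\infty$. By Lemma~\ref{lem:poly}, either $\alpha_j=0$ or $L/\alpha_j$ is a positive integer. So $e_L/e_{\alpha_j}$ is the transform of the uniform measure $\nu_j$ on $[0,L]$ or on $\{0,\alpha_j,\dots,L-\alpha_j\}$, respectively. Hence $B=\nu^{*(k-r)}*\nu_1*\dots*\nu_r$, where $\nu$ is uniform on $[0,L]$. The first factor is positive on an interval longer than $L$, and the gaps in the support of each $\nu_j$ are at most $L$. So $B>0$ on $(0,2c)$.

Now let $k\ge2r+5$, and centre all measures at $0$. The spline $B_0=\nu^{*(k-2r)}$ is even and $C^2$. Its support is $[-c_0,c_0]$ with $c_0>L$, and $B_0'>0$ on $(-c_0,0)$. Each $\nu*\nu_j$ has an even unimodal density, either a triangle or a staircase. It is therefore a mixture of uniform measures on intervals $[-h,h]$ with $0<h\le L$.

The convolution of $B_0$ with such a uniform measure has derivative $(B_0(x+h)-B_0(x-h))/(2h)$. This is non-negative for $x<0$ and positive for $-c_0-h<x<0$. Its second derivative at $0$ is $B_0'(h)/h<0$. So $B_0*\nu*\nu_j$ again has the listed properties of $B_0$, and it has negative second derivative at $0$. Repeat this for $j=1,\dots,r$.
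\end{proof}

\begin{lemma}[local limit]\label{lem:local}
If $j\ge0$ and $k\ge2(r+j)+1$, then $t^{j+1}\Delta^jf_t/F(e^{-1/t})\to B^{(j)}(1)$.
\end{lemma}

\begin{proof}
With $\zeta=1+iy$ and $z=e^{-\zeta/t}$, the left side equals
\[
\frac1{2\pi}\int_{-\pi t}^{\pi t}t^j(1-z)^j\frac{F(z)}{F(e^{-1/t})}\,e^\zeta\,dy.
\]
The integrand tends pointwise to $\zeta^j\Phi(\zeta)e^\zeta$. We have $|1-z^{a_i}|\ge1-|z|^{a_i}$, and $1-|z|^m\ge1-e^{-1/k}$ for $m>\ell$. So the integrand is
\[
O\bigl(t^{r+j-k}\,|1-z|^{r+j}/|(z;z)_k|\bigr),
\]
with a constant depending only on $k$. Note that $k-r-j\ge\lfloor k/2\rfloor+1\ge2$.

For $|y|\le\pi t/k$ the bound is $O(|\zeta|^{-2})$. The zeros of $(q;q)_k$ other than $1$ have multiplicity at most $\lfloor k/2\rfloor$. So the remaining range contributes $O(t^{r+j-k+\lfloor k/2\rfloor}\log t)=o(1)$. Dominated convergence and Laplace inversion finish the proof.
\end{proof}

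\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If the assertion fails for our fixed $k$, there is a sequence of counterexamples as above with $t\le D/2$. Then $c\ge1$ when $L<\infty$. The two lemmas with $j=0$ show that $f_t>0$ eventually.

Let $k\ge2r+5$. If $L=\infty$ or $c>1$, the lemmas with $j=1$ show that $\Delta f_t>0$ eventually. If $c=1$, reciprocity gives
\[
2\Delta f_t=-\sum_{t'=t+1}^{D-t+1}\Delta^2f_{t'}.
\]
So $\Delta f_t\le0$ would give a sequence $t'\sim t$ with $\Delta^2f_{t'}\ge0$. This sequence has the same limits $L$ and $\alpha_i$. Lemma~\ref{lem:local} with $j=2$ then contradicts $B''(1)<0$.
\end{proof}

\begin{proposition}\label{prop:sharp}
For fixed $r\ge2$ and $2\le k\le2r$, the polynomial $F$ can have arbitrarily many negative coefficients. In Theorem~\ref{thm:main}(1), the bound $6000R^2$ cannot be replaced by a function that is $o(R^2)$ as $r\to\infty$.
\end{proposition}

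\begin{proof}
Let $a_1,\dots,a_r$ be distinct large primes and $N=a_1\cdots a_r$. Then $F$ is a polynomial. By \eqref{eq:unboxed}, it agrees to arbitrarily high order with $Q(q)=(1-q)^r/(q;q)_k$.

Let $2\le k\le2r$. If $Q$ had only finitely many negative coefficients, then $Q(-x)\le Q(x)+O(1)$ for $0<x<1$. But as $x\to1$ we have $Q(-x)\to\infty$, and
\[
\frac{Q(-x)}{Q(x)}=\Bigl(\frac{1+x}{1-x}\Bigr)^r\prod_{m\le k,\ m\text{ odd}}\frac{1-x^m}{1+x^m}
\]
tends to $\infty$ or to $1\cdot3\cdots(2r-1)\ge3$. This is a contradiction.

For the second claim take $k$ large, so that $[q^t]Q=\Delta^rp(t)$ on a long initial range. Odlyzko \cite{Od} proved that the last $t$ with $\Delta^rp(t)<0$ is asymptotic to $6\pi^{-2}r^2\log^2r$.
\end{proof}

\section{One and two factors}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $t>6000$ use Theorem~\ref{thm:main}(1) with $r=R=1$. For $t\le6000$ we have $\Delta u_t=\sum_{j\ge0}[q^{t-ja}](1-q)^2G$. By Proposition~\ref{prop:small}, the only possible negative term is $d(1)=-1$, and the term $j=0$ is at least $2$ when $t\ge10$. If $2\le t\le9$ and $d(1)$ occurs, then so does $d(a+1)$, which is positive unless $a\in\{2,4,6\}$.
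\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:poly}, $a$ and $b$ are coprime and $P$ is reciprocal. So it suffices to consider $t\le D/2$.

(1) Take $c,c'$ as in Lemma~\ref{lem:divide}. Let $U=G/[c]_q=[c']_qP$ and $e_t=\Delta u_t$, so that $[q^t]P=\sum_je_{t-jc'}$. For $t\le300$ we have $e_t=\sum_jd(t-jc)$, and $d$ has type $7$. For $300<t\le D/2$ we have $e_t>0$ by Theorem~\ref{thm:one}. Hence Lemma~\ref{lem:divide} applies with $h=7$.

(2) We may assume $T_2\ge14$, and we take $N_0=4T_2$. For $k\ge5$ we then have $D\ge\ell\ge2T_2$. By Theorem~\ref{thm:main}(2), the coefficients with $T_2\le t\le D/2$ are positive. By \eqref{eq:unboxed}, those with $t<T_2$ agree with the coefficients of
\[
E(q)=\frac1{(1-q^a)(1-q^b)}\sum_td_k(t)q^t.
\]
For $k\ne6$ the claim now follows from Lemmas~\ref{lem:type} and~\ref{lem:divide}. For $k=8$ we use that $a$ is coprime to $k$, so that $S_9=S_7=\{1\}$.

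Let $k=6$, so that $a$ and $b$ are coprime to $6$. If $a>7$, then $[q^7]E=d_6(7)=-1$. Otherwise $a\in\{5,7\}$, and we write $(1-q^b)E=\sum e_tq^t$. Lemma~\ref{lem:divide}, applied to $d_5$ and the pair $\{a,6\}$, shows that $e_1=-1$ is the only negative $e_t$. Also $e_{b+1}=d_6(b+1)+e_{b+1-a}\ge1$. So division by $1-q^b$ creates no further negative coefficient.
\end{proof}

\begin{corollary}\label{cor:GK}
Let $m=5$ or $m\ge9$, with $m\not\equiv2,3\pmod5$. Then $\qbin{6m}m/([2m-1]_q[3m-1]_q)$ has the Guo--Krattenthaler pattern, and the coefficients of $\qbin{6m}m/[2m-1]_q$ increase weakly from $q^1$ to the middle. In particular, Conjecture~\ref{conj:GK} is true.
\end{corollary}

\begin{proof}
Both quotients are polynomials by \cite[Proposition 2.1]{MY}. For $m\le300$, both assertions are established by the exact computation in \cite[Theorem 4.3]{MY}. For $m\ge300$, apply Theorems~\ref{thm:two}(1) and~\ref{thm:one} with $k=m$ and $a=2m-1$.
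\end{proof}

\section{Concluding remarks}

Only Corollary~\ref{cor:GK} depends on a machine computation, namely that of \cite{MY}. The argument of Section~\ref{sec:fixed} is by compactness and gives no numerical value for $T_r$ or $N_0$. For $k\ge5$, therefore, \cite[Problem 7.2]{MY} is answered here apart from a finite set of quadruples that we have not determined; all of them have $k<300$. We have not treated $2\le k\le4$, where the number of negative coefficients is unbounded.

\begin{problem}
List the quadruples with $7\le k<300$ for which the conclusion of Theorem~\ref{thm:two}(1) fails.
\end{problem}

\begin{problem}
Is $2r+5$ the optimal threshold for monotonicity in Theorem~\ref{thm:main}(2)?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AnB} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{An} G. E. Andrews, The Friedman--Joichi--Stanton monotonicity conjecture at primes, in: \emph{Unusual Applications of Number Theory}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 64, Amer. Math. Soc., 2004, 9--15.

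\bibitem{CWW} W. Y. C. Chen, C. J. Wang and L. X. W. Wang, The limiting distribution of the coefficients of the $q$-Catalan numbers, \emph{Proc. Amer. Math. Soc.} 136 (2008), 3759--3767.

\bibitem{GK} V. J. W. Guo and C. Krattenthaler, Some divisibility properties of binomial and $q$-binomial coefficients, \emph{J. Number Theory} 135 (2014), 167--184.

\bibitem{HZ} H.-K. Hwang and V. Zacharovas, Limit distribution of the coefficients of polynomials with only unit roots, \emph{Random Structures Algorithms} 46 (2015), 707--738.

\bibitem{MPP} S. Melczer, G. Panova and R. Pemantle, Counting partitions inside a rectangle, \emph{SIAM J. Discrete Math.} 34 (2020), 2388--2410.

\bibitem{MY} M. Mirzavaziri and D. Yaqubi, Graph binomial coefficients and a positivity conjecture of Guo and Krattenthaler, arXiv:2610.19249.

\bibitem{Od} A. M. Odlyzko, Differences of the partition function, \emph{Acta Arith.} 49 (1988), 237--254.

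\bibitem{PP} I. Pak and G. Panova, Strict unimodality of $q$-binomial coefficients, \emph{C. R. Math. Acad. Sci. Paris} 351 (2013), 415--418.

\bibitem{Qin} C. Qin, Unimodality of the $q$-super Catalan polynomials, arXiv:2611.38062.

\bibitem{St} E. N. Stucky, Parity-unimodality and a cyclic sieving phenomenon for necklaces, arXiv:1812.04578.

\bibitem{YZ} S. Yang and Y. Zhong, Positivity of polynomial quotients of $q$-binomial coefficients, arXiv:2611.38489.

\end{thebibliography}

\end{document}
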